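\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Density and connectivity of Riesz wavelets in $L^2(\R^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz wavelets, projective multiresolution analysis, Hilbert $C^*$-module, Rokhlin tower, hyperfinite equivalence relation}
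\subjclass{Primary 42C40; Secondary 46L08, 37A20}

\begin{abstract}
We prove that the Riesz wavelets are dense in $L^2(\R)$, answering a question of Larson. The approximating wavelets can be chosen smooth and of compact support. We obtain them from automorphisms of the finitely generated $C(\T^n)$-modules of a projective multiresolution analysis, localized over a Rokhlin tower for the dilation. The initial module need not be free, and the band-limited approximants inherit its isomorphism class. We then show that for every expansive real dilation matrix, and any number of generators, the Riesz wavelets form a dense and contractible set. In particular this set is path-connected.
\end{abstract}
\maketitle

A function $\psi\in L^2(\R)$ is a Riesz wavelet if the functions $2^{j/2}\psi(2^jt+p)$, for $j,p\in\Z$, form a Riesz basis. Orthonormal wavelets satisfy a rigid system of equations. Riesz wavelets are defined by inequalities, so one expects them to be far more plentiful. Larson \cite{L} asked whether they are in fact dense in $L^2(\R)$. The question is listed as open in the survey of Bownik and Rzeszotnik \cite{BR}, and we know of no later solution. We show here that they are dense, and also that any two of them can be joined by a path of Riesz wavelets.

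The closest earlier results concern redundant systems. Bownik \cite{B2} proved that the frame wavelets are dense and path-connected, and Han and Larson \cite{HL} refined this. Cabrelli and Molter \cite{CM} obtained density results in which the dilation and the translation lattice may depend on the function to be approximated. For bases, Dai and Larson \cite{DL} observed that the segment joining two orthonormal wavelets consists of Riesz wavelets, except perhaps for its midpoint. Path-connectivity was proved for minimally supported frequency wavelets by Speegle \cite{Sp}, and for multiresolution wavelets in \cite{Wu}.

Our results go beyond the original question in two directions. The first is regularity. Corollary \ref{cor:compact} says that every element of $L^2(\R)$ is a limit of $C^\infty$ Riesz wavelets of compact support. The same holds in $L^2(\R^n)$ for each integer dilation matrix which has wavelets of Meyer type, with the corresponding number of generators. The second is generality. Theorem \ref{thm:homotopy} applies to every expansive real matrix and every number of generators. It gives a homotopy which moves the whole Hilbert space instantly into the set of Riesz wavelets. That set is therefore dense, contractible and locally contractible.

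We state the smooth case in terms of the projective multiresolution analyses of Packer and Rieffel \cite{PR}. They regard all the spaces $V_j$ and $W_j$, for $j\geq0$, as modules over the single algebra $C(\T^n)$, so that any finite number of consecutive scales forms a vector bundle over the torus. They also observed that an orthonormal wavelet requires only the wavelet module to be free, and not the initial module. We show that an arbitrary function, after a small change, acts as an endomorphism of such a bundle, repeated independently at every scale. Whether it is a Riesz wavelet is then decided by a determinant in each fibre. The small change is made with a Rokhlin tower. Towers have long been used to approximate operators by invertible ones, for instance by Putnam \cite{Pu}, and Dixmier and Mar\'echal \cite{DM} showed that the invertible elements of any von Neumann algebra are strongly dense. Those results do not apply here. The operators which correspond to wavelets lie in the local commutant of Dai and Larson, which is only a linear space, and the perturbation must stay inside it.

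Section 1 fixes the notation and recalls what we need from \cite{PR}. In Section 2 we carry out the reduction to a bundle endomorphism, and in Section 3 we deduce the density of the smooth Riesz wavelets. In Section 4 we attach a projective multiresolution analysis to each band-limited approximant and identify its initial module. Section 5 treats general dilations. There the modules are measurable, the tower is replaced by the theorem of Connes, Feldman and Weiss, and we construct the homotopy.

All statements about density and connectivity refer to the $L^2$-norm unless we say otherwise. We obtain no uniform control of the Riesz bounds, and the paths which we construct do not consist of orthonormal wavelets.

\section{The frequency-domain setting}

We work with Fourier transforms throughout, and say ``in the time domain'' when we mean the functions themselves. Let $\cH=L^2(\R^n)$, let $A$ be an invertible real $n\times n$ matrix, and let $B=A^t$. Set
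\[
(D\xi)(x)=|\det B|^{-1/2}\xi(B^{-1}x),\qquad e_p(x)=e^{2\pi i\,p\cdot x}\quad(p\in\Z^n).
\]
The Fourier transform of $|\det A|^{j/2}\psi(A^jt+p)$ is $D^j(e_p\hat\psi)$. Functions on $\T^n=\R^n/\Z^n$ are identified with periodic functions on $\R^n$.

\begin{definition}
An $L$-tuple $\Phi=(\phi_1,\dots,\phi_L)\in\cH^L$ is a \emph{Riesz wavelet} of order $L$ if the functions $D^j(e_p\phi_l)$, for $j\in\Z$, $p\in\Z^n$ and $1\le l\le L$, form a Riesz basis of $\cH$. It is an \emph{orthonormal wavelet} if they form an orthonormal basis.
\end{definition}

For an $L$-tuple $c$ of periodic functions we write $\Phi c=\sum_l\phi_lc_l$. Suppose that an orthonormal wavelet $\Psi$ of order $L$ has been fixed. Following \cite{DL}, we associate to each $\Phi\in\cH^L$ the densely defined operator $N_\Phi$ given by
\begin{equation}\label{eq:N}
N_\Phi D^j(\Psi c)=D^j(\Phi c)\qquad(j\in\Z),
\end{equation}
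where the $c_l$ are trigonometric polynomials. It depends linearly on $\Phi$ and commutes with $D$, and $N_\Psi=1$. The tuple $\Phi$ is a Riesz wavelet exactly when $N_\Phi$ extends to a bounded invertible operator.

It is tempting to approximate a given $F$ by $\e\Psi+F$, whose operator is $\e+N_F$. This can fail badly. If $F$ generates a Parseval frame which is not a basis, then $N_F$ is a coisometry with non-zero kernel, and every number of modulus less than $1$ is an eigenvalue. We will have to alter $F$ as well.

From now until Section 5 we assume that $A$ has integer entries and is \emph{expansive}, that is, all its eigenvalues have modulus greater than $1$. Then $B$ induces an endomorphism $\tau$ of $\T^n$. It preserves Haar measure, and it is ergodic because no eigenvalue is a root of unity. For every periodic function $\chi$ we have
\begin{equation}\label{eq:key}
\chi\,D^j(\Phi c)=D^j\big(\Phi\,(\chi\circ\tau^j)\,c\big)\qquad(j\geq0).
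\end{equation}
We put $\cD=C_c^\infty(\R^n\setminus\{0\})$, which is dense in $\cH$. The following estimate is standard.

\begin{proposition}\label{prop:bessel}
For $\phi$ a Schwartz function with $\phi(0)=0$, let
\[
\beta(\phi)=\sup_{x\neq0}|\phi(x)|\max(|x|^{-1},|x|^{n+1}).
\]
If $\Phi$ is a tuple of such functions, then $\|N_\Phi\|\le C\sum_l\beta(\phi_l)$, where $C$ depends only on $A$.
\end{proposition}

\begin{proof}
It suffices to treat one component $\phi$. Let $c_j$ be trigonometric polynomials, of which only finitely many are non-zero. By the Cauchy--Schwarz inequality, $|\sum_jD^j(\phi c_j)(x)|^2$ is at most
\[
\Big(\sum_j|\phi(B^{-j}x)|\Big)\Big(\sum_j|\det B|^{-j}|\phi(B^{-j}x)|\,|c_j(B^{-j}x)|^2\Big).
\]
There is a norm on $\R^n$ which $B$ expands by at least a fixed factor greater than $1$. So the first sum is at most $C\beta(\phi)$. The integral of the second is $\sum_j\int|\phi|\,|c_j|^2$. This is at most $C\beta(\phi)\sum_j\|c_j\|_{L^2(\T^n)}^2$, since $\sum_p|\phi(x+p)|\le C\beta(\phi)$.
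\end{proof}

In particular $N_\Phi$ is bounded for $\Phi\in\cD^L$, and then \eqref{eq:N} holds for all $c\in L^2(\T^n)^L$.

We now recall the modules of \cite{PR}. Let $\cA=C(\T^n)$, and let $\Xi\subset\cH$ be the Hilbert $\cA$-module obtained by completing $C_c(\R^n)$ for the inner product
\[
\ip{\xi}{\eta}_\cA(x)=\sum_{p\in\Z^n}\overline{\xi(x+p)}\,\eta(x+p).
\]
The integral of this function over $\T^n$ is the inner product in $\cH$. A \emph{projective multiresolution analysis} consists of a finitely generated projective submodule $V_0$ of $\Xi$ whose dilates $V_j=D^jV_0$ increase, have dense union in $\Xi$, and have intersection $\{0\}$. Its \emph{wavelet module} $W_0$ is the orthogonal complement of $V_0$ in $V_1$, and $W_j=D^jW_0$. By Theorem 3.8 and Corollary 3.9 of \cite{PR},
\begin{equation}\label{eq:decomp}
\Xi=V_0\oplus\bigoplus_{j\geq0}W_j,\qquad \cH=\bigoplus_{j\in\Z}\overline W_j,
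\end{equation}
where the first sum is a sum of Hilbert modules and bars denote closures in $\cH$.

\begin{definition}
A projective multiresolution analysis is of \emph{Meyer type}, and of order $L$, if $W_0$ is free and has an orthonormal module basis $\Psi=(\psi_1,\dots,\psi_L)$ with all $\psi_l\in\cD$.
\end{definition}

In this case $\Psi$ is an orthonormal wavelet by \eqref{eq:decomp}, and $\overline W_j$ consists of the functions $D^j(\Psi c)$ with $c\in L^2(\T^n)^L$. The basic example is Meyer's wavelet \cite{HW}, for $n=1$, $A=2$ and $L=1$, which is real-valued in the time domain. Its tensor products give examples for $A=2I$ in all dimensions. Bownik and Speegle \cite{BS1} constructed examples of order $|\det A|-1$ for every expansive integer $2\times2$ matrix. In all of these $V_0$ is free. Examples where it is not will be given in Section 4.

\section{Wavelet modules over a tower}

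In this section and the next two we fix a projective multiresolution analysis of Meyer type, with module basis $\Psi$. We also fix $F=(f_1,\dots,f_L)\in\cD^L$, the tuple to be approximated.

The functions $f_l$ and $\psi_l$ are supported in a compact set which misses the origin. So there is an integer $r\geq1$ such that $D^jf_l$ and $D^{j'}\psi_{l'}$ have disjoint supports whenever $|j-j'|>r$. Therefore
\begin{equation}\label{eq:band}
N_F\overline W_j\subset\bigoplus_{|j'-j|\le r}\overline W_{j'}.
\end{equation}
Let $m>2r$, and consider the $\cA$-module
\[
Y=V_m\ominus V_0=W_0\oplus\dots\oplus W_{m-1}.
\]
Let $M$ be the operator on $\overline Y$ which agrees with $N_F$ on $\overline W_j$ for $r\le j<m-r$, and is zero on the other summands. By \eqref{eq:band} its range lies in $\overline Y$.

\begin{proposition}\label{prop:bundle}
There is an integer $d$ and a unitary operator from $\overline Y$ onto $L^2(\T^n)^d$ which commutes with multiplication by bounded periodic functions, and which carries $M$ to multiplication by a continuous $d\times d$ matrix function $M(x)$.
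\end{proposition}

\begin{proof}
List as $\eta_1,\dots,\eta_d$ the functions $D^j(e_p\psi_l)$, where $0\le j<m$, $1\le l\le L$, and $p$ runs through coset representatives for $A^j\Z^n$ in $\Z^n$. By \eqref{eq:key} we have $e_{p'}D^j(e_p\psi_l)=D^j(e_{p+A^jp'}\psi_l)$. So the functions $e_{p'}\eta_i$ form an orthonormal basis of $\overline Y$, and $u\mapsto\sum_i\eta_iu_i$ is a unitary operator from $L^2(\T^n)^d$ onto $\overline Y$. By \eqref{eq:N} and \eqref{eq:key}, $M$ commutes with bounded periodic functions. It is therefore given by the matrix with entries $\ip{\eta_{i'}}{M\eta_i}_\cA$. These entries are continuous, since $\eta_{i'}$ and $M\eta_i$ lie in $\cD$.
\end{proof}

The dilates of $Y$ overlap, so $M$ cannot simply be repeated at all scales. They will no longer overlap once we restrict $Y$ to the base of a tower. We include the usual proof of Rokhlin's lemma, in the form which we need. Haar measure is denoted by $|\cdot|$.

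\begin{lemma}\label{lem:tower}
For every $m\geq1$ and $0<\delta<1$ there is an open set $E\subset\T^n$ with $E=-E$ and $m|E|>1-\delta$, such that the sets $\tau^{-i}E$, for $0\le i<m$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Choose a Borel set $U=-U$ with $0<|U|<\delta/m$. Let $\nu(x)$ be the least $i\geq0$ with $\tau^ix\in U$. By ergodicity it is finite almost everywhere. Let $E'$ be the set where $\nu$ is one of $m,2m,3m,\dots$. If $x\in E'$ and $0<i<m$, then $\nu(\tau^ix)=\nu(x)-i$, so $\tau^ix\notin E'$. Hence the sets $\tau^{-i}E'$, for $0\le i<m$, are disjoint. Their union contains the set where $m\le\nu<\infty$, so $m|E'|\geq1-m|U|>1-\delta$.

Take a compact symmetric subset $E''$ of $E'$ with $m|E''|>1-\delta$. The sets $\tau^{-i}E''$ are compact and disjoint, so a small symmetric neighborhood of $E''$ will serve as $E$.
\end{proof}

\begin{proposition}\label{prop:local}
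Let $E$ be as in Lemma \ref{lem:tower}, let $\chi\in C^\infty(\T^n)$ vanish outside $E$, and set
\begin{equation}\label{eq:h}
h=\sum_{i=r}^{m-r-1}\chi\circ\tau^i .
\end{equation}
Then $N_{Fh}$ is unitarily equivalent to the direct sum of a zero operator and countably many copies of multiplication by $\chi(x)M(x)$ on $L^2(E)^d$.
\end{proposition}

\begin{proof}
For $j\in\Z$ and $0\le i<m$, let $\cH_{j,i}$ be the space of the functions $D^j(\Psi c)$ for which $c\in L^2(\T^n)^L$ vanishes outside $\tau^{-i}E$. These spaces are mutually orthogonal, because $\Psi$ is an orthonormal wavelet and the sets $\tau^{-i}E$ are disjoint. Put $Y_E=1_E\overline Y$. By \eqref{eq:key} we have $Y_E=\bigoplus_i\cH_{i,i}$, and so
\[
D^aY_E=\bigoplus_{i=0}^{m-1}\cH_{a+i,\,i}\qquad(a\in\Z).
\]
Thus the spaces $D^aY_E$ are mutually orthogonal. The orthogonal complement of their sum is spanned by the functions $D^j(\Psi c)$ with $c$ vanishing on every $\tau^{-i}E$, $0\le i<m$. For such $c$ we have $hc=0$, so $N_{Fh}$ is zero on this complement.

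Now let $\xi=D^i(\Psi c)\in\cH_{i,i}$. If $r\le i<m-r$, then $hc=(\chi\circ\tau^i)c$, and \eqref{eq:key} gives
\[
N_{Fh}\,\xi=D^i\big(F\,(\chi\circ\tau^i)\,c\big)=\chi\,N_F\,\xi=\chi M\xi.
\]
For the other values of $i$ both $N_{Fh}\xi$ and $M\xi$ are zero. So $N_{Fh}$ agrees with $\chi M$ on $Y_E$. By Proposition \ref{prop:bundle} it maps $Y_E$ into itself, and there it is equivalent to multiplication by $\chi(x)M(x)$ on $L^2(E)^d$. Since $N_{Fh}$ commutes with $D$, it acts in the same way on each $D^aY_E$.
\end{proof}

\section{The density of the smooth Riesz wavelets}

By Proposition \ref{prop:local}, the tuple $\e\Psi+Fh$ will be a Riesz wavelet if $\e+\chi M$ is an automorphism of $Y$. The function $\chi$ has to pass continuously from $0$ to nearly $1$. We let it do so along a ray in the complex plane, chosen to avoid the values at which the determinant vanishes.

\begin{proposition}\label{prop:chi}
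Let $E$, $m$ and $\delta$ be as in Lemma \ref{lem:tower}, and let $\e>0$. There is a function $\chi\in C^\infty(\T^n)$ which vanishes outside $E$ and has the following properties:
\begin{enumerate}
\item $|\chi|\le1$, and $\chi(-x)=\overline{\chi(x)}$;
\item $|\chi-1|\le\delta$ on a set of measure greater than $(1-\delta)/m$;
\item $\e+t\chi(x)M(x)$ is invertible for all $x\in\T^n$ and $0\le t\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a pair $(x,\vartheta)\in\T^n\times\R$ bad if one of the four matrices $e^{\pm i\vartheta}M(\pm x)$ has an eigenvalue in $(-\infty,-\e]$. The bad pairs form a closed set. For each $x$ only finitely many $\vartheta$ are bad, modulo $2\pi$. By Fubini's theorem we can choose $\vartheta\in(0,\delta)$ so that the open symmetric set
\[
O=\{x:(x,\vartheta)\text{ is not bad}\}
\]
has full measure.

Let $E^+$ be the set of $x\in E\cap O$ whose first coordinate lies in $(0,1/2)$ modulo $1$. It is open, it is disjoint from $-E^+$, and $|E^+|=|E|/2$. Choose $\chi_0\in C_c^\infty(E^+)$ with $0\le\chi_0\le1$ which equals $1$ on a set of measure greater than $(1-\delta)/2m$. Set
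\[
\chi(x)=e^{i\vartheta}\chi_0(x)+e^{-i\vartheta}\chi_0(-x).
\]
Properties (1) and (2) are clear. Suppose that $\e+t\chi(x)M(x)$ is singular. Then $t\chi(x)\neq0$, so $x\in O$ and $t\chi(x)=se^{\pm i\vartheta}$ with $0<s\le1$. But then $-\e/s$ is an eigenvalue of $e^{\pm i\vartheta}M(x)$, which contradicts $x\in O$.
\end{proof}

\begin{theorem}\label{thm:dense}
Suppose that $A$ has a projective multiresolution analysis of Meyer type and of order $L$, with module basis $\Psi$. For every $F\in\cD^L$ and $\gamma>0$ there are $\e>0$ and $h\in C^\infty(\T^n)$, with $h(-x)=\overline{h(x)}$, such that
\begin{enumerate}
\item $\e\Psi+tFh$ is a Riesz wavelet for every $t\in[0,1]$;
\item $\|(\e\Psi+Fh)-F\|<\gamma$ in $\cH^L$.
\end{enumerate}
In particular the Riesz wavelets in $\cD^L$ are dense in $\cH^L$.
\end{theorem}

\begin{proof}
Let $r$ be as in Section 2. Take $\e>0$ and $0<\delta<1$, and then an integer $m>2r/\delta$. Choose $E$ by Lemma \ref{lem:tower} and $\chi$ by Proposition \ref{prop:chi}, and define $h$ by \eqref{eq:h}. The matrices $\e+t\chi(x)M(x)$ are invertible and depend continuously on $x$ in a compact set, so their inverses are bounded. By Proposition \ref{prop:local}, the operator $\e+tN_{Fh}$ is bounded and invertible. This proves (1).

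The terms in \eqref{eq:h} are non-zero on disjoint sets, so $|h|\le1$. Since $\tau$ preserves measure, $|h-1|\le\delta$ on a set of measure at least
\[
(m-2r)(1-\delta)/m\geq1-2\delta .
\]
Hence $\int_{\T^n}|h-1|^2\le\delta^2+8\delta\le9\delta$, and
\[
\|Fh-F\|^2=\sum_l\int_{\T^n}\ip{f_l}{f_l}_\cA\,|h-1|^2\le9\delta\sum_l\|\ip{f_l}{f_l}_\cA\|_\infty .
\]
As $\|\e\Psi\|=\e\sqrt L$, we obtain (2) by taking $\e$ and $\delta$ small.
\end{proof}

If $\Psi$ and $F$ are real-valued in the time domain, then so is $\e\Psi+Fh$, by the symmetry of $h$. Note also that the error is supported in a compact set which depends only on $F$ and $\Psi$. So in the time domain these Riesz wavelets are dense in every Sobolev space $H^s(\R^n)^L$.

\begin{corollary}\label{cor:compact}
Under the hypothesis of Theorem \ref{thm:dense}, let $k\geq0$. The Riesz wavelets which in the time domain are $C^\infty$, have compact support, and have vanishing moments of all orders up to $k$, are dense in $L^2(\R^n)^L$.

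In particular every $f\in L^2(\R)$ is a limit of dyadic Riesz wavelets belonging to $C_c^\infty(\R)$, and these can be taken real-valued if $f$ is.
\end{corollary}

\begin{proof}
In the time domain, let $\cS_k$ be the space of Schwartz functions whose moments of order up to $k$ vanish. It is closed and of finite codimension in the Schwartz space, so $C_c^\infty(\R^n)\cap\cS_k$ is dense in $\cS_k$. By Proposition \ref{prop:bessel}, $N_\Phi$ depends norm-continuously on the corresponding element of $\cS_k^L$. So the Riesz wavelets form an open subset of $\cS_k^L$. This subset contains the wavelets of Theorem \ref{thm:dense}, and the first statement follows. For the second we take for $\Psi$ the Meyer wavelet. The same argument applies within the real-valued functions.
\end{proof}

\section{The initial module of an approximating wavelet}

The proof of Theorem \ref{thm:dense} did not require $V_0$ to be free. We now show that the wavelets which it produces still determine $V_0$ up to isomorphism. For a Riesz wavelet $\Phi\in\cD^L$, set
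\[
U(\Phi)=\{\xi\in\Xi:\ \xi\perp D^j(e_p\phi_l)\text{ in $\cH$ for all $j\geq0$ and all $p$, $l$}\}.
\]
Thus $U(\Psi)=V_0$. See \cite{B1} for the relation between Riesz wavelets and multiresolution structures in the measurable setting. For adjointable operators on Hilbert modules we refer to \cite{La}.

\begin{theorem}\label{thm:module}
Let $\Phi=\e\Psi+Fh$ be as in Theorem \ref{thm:dense}. Then the spaces $D^jU(\Phi)$ form a projective multiresolution analysis, and $U(\Phi)\cong V_0$ as Hilbert $\cA$-modules.
\end{theorem}

\begin{proof}
Put $\Phi_t=\e\Psi+tFh$, with components $\phi_{t,l}$, and let $\Xi_+=\bigoplus_{j\geq0}W_j$. On the algebraic sum of these $W_j$, the operator $N_{\Phi_t}$ is $\cA$-linear by \eqref{eq:key}, and it takes values in $C_c(\R^n)$. Let $a$ and $b$ be Riesz bounds for $\Phi_t$. Applying them to $\chi\xi$ for all $\chi\in\cA$, we obtain
\[
a\ip{\xi}{\xi}_\cA\le\ip{N_{\Phi_t}\xi}{N_{\Phi_t}\xi}_\cA\le b\ip{\xi}{\xi}_\cA
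\]
at every point of $\T^n$. So $N_{\Phi_t}$ extends to a bounded module map $S_t:\Xi_+\to\Xi$.

For $\eta\in C_c(\R^n)$ define
\[
S_t^*\eta=\sum_{j\geq0}\sum_lD^j\big(\psi_l\,\ip{\phi_{t,l}}{D^{-j}\eta}_\cA\big).
\]
The sum is finite, because the support of $D^{-j}\eta$ shrinks to the origin. The identity $\ip{S_t\xi}{\eta}=\ip{\xi}{S_t^*\eta}$ holds for the inner product of $\cH$. Replacing $\xi$ by $\chi\xi$, we see that it holds for the $\cA$-valued inner product too. It follows that $S_t^*$ is bounded and extends to an adjoint of $S_t$, and that $S_t^*S_t\geq a$. Hence
\[
Q_t=1-S_t(S_t^*S_t)^{-1}S_t^*
\]
is the projection of $\Xi$ onto $\ker S_t^*=U(\Phi_t)$. Since $S_t$ is an affine function of $t$, the path $Q_t$ is norm-continuous. Homotopic projections in a unital $C^*$-algebra are unitarily equivalent, so $U(\Phi)\cong U(\Phi_0)=V_0$. In particular $U(\Phi)$ is finitely generated and projective.

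Finally, $D^jU(\Phi)$ consists of the elements of $\Xi$ which are orthogonal to the basis functions of scale $j$ and higher. These spaces increase with $j$. Each function in $C_c(\R^n)$ lies in one of them, because $\Phi$ vanishes near the origin. Their intersection is orthogonal to a Riesz basis, and so is $\{0\}$.
\end{proof}

To see that this has content, let $n=2$ and $A=2I$. For $a\in\Z$ let $X(1,a)$ be the module of continuous functions $G$ on $\R^2$ such that
\[
G(s+1,t)=G(s,t),\qquad G(s,t-1)=e^{2\pi ias}G(s,t).
\]
These modules are projective of rank one, and no two are isomorphic \cite[\S4]{PR}.

Let $\varphi$ be Meyer's scaling function. It is smooth, it equals $1$ on $[-1/3,1/3]$, it is supported in $[-2/3,2/3]$, and $\sum_p|\varphi(s+p)|^2=1$. Put $\sigma(s,t)=\varphi(s)\varphi(t)$. Let $\tilde m$ be the element of $X(1,-3a)$ which equals $\sigma(2x)$ on $[-1/2,1/2]^2$. The support conditions give $\sigma(2x)=\tilde m(x)\sigma(x)$. By Theorem 5.1 and Propositions 3.2 and 3.4 of \cite{PR}, the module $V_0=\sigma X(1,a)$ is isomorphic to $X(1,a)$ and generates a projective multiresolution analysis. By the computation in \cite[\S6]{PR}, which uses nothing further about $\sigma$, its wavelet module is free of rank $3$.

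This analysis is of Meyer type. Indeed, $V_0$ has a finite module frame of smooth compactly supported functions, so the projection onto $V_0$ preserves such functions. They are dense in $V_1$, and hence they are dense in $W_0$. Approximating a basis of $W_0$ by them and applying the Gram--Schmidt process over $\cA$, we obtain an orthonormal basis in $C_c^\infty(\R^2)$. For $x\in(-1/3,1/3)^2$ we have $\ip{\sigma G}{\psi}_\cA(x)=\overline{G(x)}\psi(x)$, so each $\psi\in W_0$ vanishes on this square. Theorems \ref{thm:dense} and \ref{thm:module} now give:

\begin{corollary}
Let $A=2I$ on $\R^2$. For each $a\in\Z$, the Riesz wavelets $\Phi\in\cD^3$ with $U(\Phi)\cong X(1,a)$ are dense in $L^2(\R^2)^3$.
\end{corollary}

\section{General dilations and the homotopy}

We now let $A$ be any invertible real matrix, and give up smoothness. The torus no longer carries a map $\tau$. But we can still exhaust the problem by finitely generated projective modules, over algebras of measurable functions. Their rank will vary from point to point.

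\begin{definition}
A \emph{wavelet set} of order $L$ for $A$ consists of Borel sets $K_1,\dots,K_L$ such that, up to null sets, the $\Z^n$-translates of each $K_l$ partition $\R^n$, and the sets $B^jK_l$, for $j\in\Z$ and $1\le l\le L$, partition $\R^n$.
\end{definition}

Every expansive real matrix has wavelet sets of all orders. Indeed, Dai, Larson and Speegle \cite{DLS} showed that for such a matrix and any lattice there is a set $K$ which tiles $\R^n$ both under the powers of $B$ and under the lattice. We apply this to the lattice $L\Z\times\Z^{n-1}$, and divide $K$ according to the residue modulo $L$ of the integer part of the first coordinate. Many non-expansive matrices also have wavelet sets; see \cite{BS2}.

Fix a wavelet set, and let $\Psi=(1_{K_1},\dots,1_{K_L})$, which is an orthonormal wavelet. Let $K=\bigcup_lK_l$ and $\Lambda=\sum_{j\in\Z}B^j\Z^n$. Let $\Gamma$ be the group of the maps $y\mapsto B^jy+\lambda$ with $j\in\Z$ and $\lambda\in\Lambda$. It is countable and solvable, hence amenable.

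We use the theorem of Connes, Feldman and Weiss \cite{CFW} in the following form. If a countable amenable group acts on a standard $\sigma$-finite measure space and preserves null sets, then off an invariant null set its orbit relation is an increasing union of Borel equivalence relations with finite classes.

\begin{lemma}\label{lem:blocks}
There is a $\Gamma$-invariant Borel set $Z\subset\R^n$ of full measure, an increasing sequence of Borel equivalence relations $\sim_k$ on $Z$, and Borel functions $\theta_k:Z\to[1,2]$, such that:
\begin{enumerate}
\item each class of $\sim_k$ has at most $k$ points;
\item $y-y'\in\Lambda$ if and only if $y\sim_ky'$ for some $k$;
\item $y\sim_ky'$ if and only if $By\sim_kBy'$;
\item $\theta_k$ is constant on the classes of $\sim_k$, satisfies $\theta_k\circ B=\theta_k$, and has countable level sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $B$ has infinite order, since the sets $B^jK_1$ are disjoint. An affine map other than the identity fixes only a null set. So we can choose $Z$ so that $\Gamma$ acts freely on it, the partitions given by the wavelet set are exact on it, and its orbit relation is an increasing union of Borel relations $R_1\subset R_2\subset\cdots$ with finite classes. Say that two points are $R_k'$-equivalent if they are equal, or lie in a common $R_i$-class with at most $k$ points for some $i\le k$. The classes of the $R_i$ are nested, so the $R_k'$ are equivalence relations. They increase, they have the same union as the $R_k$, and the classes of $R'_k$ have at most $k$ points.

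Let $\rho(y)$ be the point of $K$ of the form $B^jy$. Define $y\sim_ky'$ to mean that $y-y'\in\Lambda$ and that $\rho(y)$ and $\rho(y')$ are $R_k'$-equivalent. Properties (2) and (3) are clear. Since the action is free, $\rho$ is injective on each coset of $\Lambda$ in $Z$, and this gives (1). Choose a Borel injection $\iota:\R^n\to[1,2]$, and let $\theta_k(y)$ be the minimum of $\iota$ on the $R_k'$-class of $\rho(y)$. Each level set of $\theta_k$ lies in one orbit of $\Gamma$, and (4) follows.
\end{proof}

For $\Phi\in\cH^L$ and $y,y'\in Z$, let $j$ and $l$ be determined by $y'\in B^jK_l$, and set
\[
n_\Phi(y,y')=\begin{cases}\phi_l(B^{-j}y)&\text{if }y-y'\in B^j\Z^n,\\0&\text{otherwise.}\end{cases}
\]
For $u=D^j(e_p1_{K_l})$, formula \eqref{eq:N} says exactly that
\begin{equation}\label{eq:kernel}
(N_\Phi u)(y)=\sum_{y'}n_\Phi(y,y')u(y').
\end{equation}
We have $n_\Phi(By,By')=n_\Phi(y,y')$, and $n_\Psi$ is the identity matrix. If $\zeta$ is a bounded function with $\zeta\circ B=\zeta$, then
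\begin{equation}\label{eq:mult}
n_{\zeta\Phi}(y,y')=\zeta(y)\,n_\Phi(y,y').
\end{equation}

Let $\pi_l(y)$ be the point of $K_l$ congruent to $y$ modulo $\Z^n$. We say that $\Phi\in\cH^L$ has \emph{level $k$} if it is bounded and each $\phi_l$ vanishes outside
\[
\Omega_{k,l}=\{y\in Z:y\sim_k\pi_l(y)\}.
\]
These sets contain $K_l\cap Z$, and they increase to $Z$ as $k\to\infty$. If $\Phi$ has level $k$, then by Lemma \ref{lem:blocks}(3) we have $n_\Phi(y,y')=0$ unless $y\sim_ky'$. So $n_\Phi$ is block diagonal, with one block for each class. We call $\Phi$ \emph{$k$-regular} if it has level $k$ and the determinants of these blocks are bounded away from zero.

\begin{proposition}\label{prop:regular}
A $k$-regular tuple is a Riesz wavelet, and it is also $(k+1)$-regular. If $\Phi$ and $\Phi'$ are $k$-regular, and $S$ is a Borel set which is a union of classes of $\sim_k$ and satisfies $BS=S$, then $1_S\Phi'+(1-1_S)\Phi$ is $k$-regular.
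\end{proposition}

\begin{proof}
Let $Z_k$ be a Borel set which meets each class of $\sim_k$ once. The points of a class differ by translations from the countable set $\Lambda$, so
\[
\int_{\R^n}|u|^2=\int_{Z_k}\sum_{y'\sim_ky}|u(y')|^2\,dy .
\]
Thus $\cH$ is the space of square-integrable sections of a measurable bundle over $Z_k$, of rank at most $k$. By \eqref{eq:kernel}, $N_\Phi$ is the restriction of the bundle endomorphism given by the blocks. These have size at most $k$ and bounded entries. By Cramer's rule their inverses are bounded too, so $\Phi$ is a Riesz wavelet.

A block for $\sim_{k+1}$ is a direct sum of at most $k+1$ blocks for $\sim_k$, which gives the second assertion. For the last, \eqref{eq:mult} shows that each block of the new tuple is a block of $\Phi$ or of $\Phi'$.
\end{proof}

There is no continuous way to assign a nearby invertible matrix to every matrix. But we need continuity only in the $L^2$-norm, and for this it is enough that at each stage the jumps occur on a null set. The functions $\theta_k$ allow us to arrange this. Non-atomic measures have been used in a similar way to construct paths in \cite{Ke} and \cite{Sp}.

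\begin{proposition}\label{prop:select}
Let $\mathcal F\subset\cH^L$ be a finite-dimensional space of simple functions of level $k$. There is a continuous map $J:\mathcal F\to\cH^L$ such that $J(F)$ is $k$-regular and $\|J(F)-F\|\le\sqrt L/k$ for all $F\in\mathcal F$.
\end{proposition}

\begin{proof}
Fix Borel representatives for a basis of $\mathcal F$, each of level $k$ and with finitely many values. Then convergence in $\mathcal F$ is uniform convergence. Choose distinct numbers $z_0,\dots,z_k$ in $(0,1/k]$. On the polynomials $P$ of degree at most $k$, the quantity $\max_i|P(z_i)|$ is a norm. So there is a constant $c>0$ such that $\max_i|P(z_i)|>2c$ whenever $P$ is monic.

For $F\in\mathcal F$ and $y\in Z$, let $\Delta_F(y,z)$ be the determinant of $z$ plus the block of $n_F$ on the class of $y$. It is a monic polynomial in $z$ of degree at most $k$. Put $\zeta_F(y)=z_i$, where $i$ is the least index such that
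\[
|\Delta_F(y,z_i)|>c\,\theta_k(y).
\]
The function $\zeta_F$ is constant on classes and invariant under $B$. Define $J(F)=F+\zeta_F\Psi$. By \eqref{eq:mult} its blocks have determinants $\Delta_F(y,\zeta_F(y))$, of modulus greater than $c$. So $J(F)$ is $k$-regular, and $\|J(F)-F\|\le\|\Psi\|/k=\sqrt L/k$.

To prove continuity, fix $F$. The entries of its blocks come from a finite set, so each $\Delta_F(\cdot,z_i)$ takes only finitely many values. By Lemma \ref{lem:blocks}(4), the set of $y$ at which $|\Delta_F(y,z_i)|=c\,\theta_k(y)$ for some $i$ is null. If $F_\nu\to F$ in $\mathcal F$, then for each $y$ outside this set we have $\zeta_{F_\nu}(y)=\zeta_F(y)$ for all large $\nu$. By dominated convergence, $J(F_\nu)\to J(F)$.
\end{proof}

\begin{theorem}\label{thm:homotopy}
Suppose that $A$ has a wavelet set of order $L$, as is the case for every expansive real matrix and every $L\geq1$. Let $\cR\subset\cH^L$ be the set of Riesz wavelets of order $L$. There is a continuous map $H:\cH^L\times[0,1]\to\cH^L$ such that
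\[
H(F,0)=F\qquad\text{and}\qquad H(F,t)\in\cR\quad\text{for all }t>0 .
\]
Consequently $\cR$ is dense in $\cH^L$, contractible, and locally contractible. In particular it is path-connected.
\end{theorem}

\begin{proof}
The sets $\Omega_{k,l}$ increase to a set of full measure. So we can choose an increasing sequence of finite-dimensional spaces $\mathcal F_k$, with dense union in $\cH^L$, such that $\mathcal F_k$ consists of simple functions of level $k$. Let $P_k$ be the orthogonal projection onto $\mathcal F_k$. Let $J_k$ be the map given by Proposition \ref{prop:select} for $\mathcal F_k$, and put $G_k=J_kP_k$.

For $k\geq1$ and $0\le s\le1$ let $S_{k,s}=\{y:\theta_{k+1}(y)<1+s\}$, and define
\[
H\Big(F,\frac1{k+s}\Big)=1_{S_{k,s}}\,G_{k+1}(F)+(1-1_{S_{k,s}})\,G_k(F).
\]
By Proposition \ref{prop:regular} this tuple is $(k+1)$-regular, and hence lies in $\cR$. The set $S_{k,0}$ is empty and $S_{k,1}$ has full measure, so the definitions agree where the intervals meet. The level sets of $\theta_{k+1}$ are null, so multiplication by $1_{S_{k,s}}$ is a strongly continuous function of $s$. Thus $H$ is continuous for $t>0$.

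Set $H(F,0)=F$. For any $F,F'\in\cH^L$ we have
\begin{align*}
\Big\|H\Big(F',\frac1{k+s}\Big)-F\Big\|
&\le\|G_k(F')-F\|+\|G_{k+1}(F')-F\|\\
&\le2\big(\sqrt L/k+\|F'-F\|+\|P_kF-F\|\big).
\end{align*}
This proves continuity at $t=0$, and with it the density of $\cR$.

The restriction of $H$ to $\cR$ is a homotopy in $\cR$ from the identity to the map $F\mapsto H(F,1)$. The maps $F\mapsto H(sF,1)$, for $0\le s\le1$, then deform this to a constant. Finally, let $O$ be a neighborhood of a point $F_0\in\cR$. There is a ball $O'$ about $F_0$ and a $t_0>0$ such that $H(O'\times[0,t_0])\subset O$. Following $H$ up to time $t_0$, and then the maps $F\mapsto H(sF+(1-s)F_0,t_0)$, we contract $O'\cap\cR$ within $O\cap\cR$.
\end{proof}

The same proof applies to any set lying between $\cR$ and $\cH^L$. For example, the frame wavelets, shown to be path-connected in \cite{B2}, are contractible.

Both of our constructions begin with an orthonormal wavelet whose structure in the frequency domain is essentially finite. Van Velthoven and Voigtlaender \cite{VV} have recently found non-expansive matrices, such as $\mathrm{diag}(2,1/2)$, which have orthonormal wavelets but no wavelet sets. Our method does not reach these matrices, and we do not know whether their Riesz wavelets are dense.

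\end{document}
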